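\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[A sharp threshold for the Hegselmann--Krause model]{A sharp threshold for consensus and uniform-in-time propagation of chaos in the Hegselmann--Krause model with environmental noise}
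\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine long-time behaviour in the Hegselmann--Krause model on a torus of dimension $d\ge2$, with its discontinuous force and without idiosyncratic noise. The agents are driven by a smooth, incompressible, locally isotropic environmental noise with top Lyapunov exponent $\lambda$. Let $\kappa$ be the interaction strength and $R$ the confidence radius. A finite population reaches consensus almost surely if and only if $\kappa>\lambda$. If $\kappa R^d$ is below a constant determined by the noise, propagation of chaos holds uniformly in time if and only if $\kappa<\lambda$, and then at an algebraic rate. For $\kappa>\lambda$ the mean-field limit tends almost surely either to consensus or to the uniform distribution. Under the same condition on $\kappa R^d$, both outcomes have positive probability for every non-uniform square integrable initial density.
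\end{abstract}

\maketitle

\section{Introduction}

In a bounded confidence model, an agent listens only to those whose opinions are close to its own. The standard example is the model of Hegselmann and Krause (HK model) \cite{HK}. Agents are also exposed to events, such as news or elections, which reach all of them at once. Chen, Nikolaev and Pr\"omel \cite{CNP} represented these events by an environmental noise and derived the resulting conditional McKean--Vlasov equation. Their result concerns bounded time intervals, a regularized force and non-degenerate idiosyncratic noise. The regularization was later removed in \cite{Nik}. An opinion model should tell how a debate ends, so two questions remain. How does the environment affect the formation of consensus? And does the mean-field equation predict the outcome correctly?

The environmental noise of \cite{CNP} is additive, so it cancels from all differences of opinions. Here, as in the work of Coghi and Flandoli \cite{CF}, the reaction of an agent to an event depends on its opinion, and there is no other noise. We consider the particle system
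\begin{equation}\label{eq:particles}
 \mathrm{d}X^i_t=-\frac{\kappa}{N}\sum_{j=1}^N k(X^i_t-X^j_t)\dd t+\sum_l\nu_l(X^i_t)\dd W^l_t,\qquad i=1,\dots,N,
\end{equation}
on the torus $\T$, $d\ge2$. The force $k$ is the HK force $k(z)=z\one_{\{|z|\le R\}}$ or a regularization of it, and the Brownian motions $W^l$ are shared by all agents. The vector fields $\nu_l$ are smooth and divergence-free, and the noise is homogeneous, non-degenerate and locally isotropic (Assumption~\ref{ass:noise}). We write $\lambda>0$ for the top Lyapunov exponent of the flow which the noise generates. The mean-field limit solves the stochastic Fokker--Planck equation
\begin{equation}\label{eq:spde}
 \mathrm{d}\mu_t=\kappa\dv\big((k*\mu_t)\mu_t\big)\dd t-\sum_l\nu_l\cdot\nabla\mu_t\circ\mathrm{d}W^l_t ,
\end{equation}
which has no dissipation. We show that both questions are answered by comparing $\kappa$ with $\lambda$.

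The first result concerns finite populations (Theorem~\ref{thm:finite}). For every $N\ge2$ and every radius, consensus is reached almost surely if $\kappa>\lambda$. If $\kappa\le\lambda$, two different opinions almost surely do not converge to each other. At $\kappa=\lambda$ the population nevertheless spends almost all of its time near consensus.

The second result concerns the mean-field equation (Theorems~\ref{thm:dichotomy} and~\ref{thm:disorder}). For $\kappa>\lambda$, every solution tends almost surely either to consensus or to the uniform distribution. Suppose in addition that $\kappa R^d\le\Lambda_0$, where $\Lambda_0>0$ depends only on $d$ and the noise. Then both outcomes have positive probability for every non-uniform initial density in $L^2$, so the environment decides the debate. For $\kappa<\lambda$ and $\kappa R^d\le\Lambda_0$, every non-atomic initial distribution converges to the uniform one.

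The third and main result is Theorem~\ref{thm:chaos}. Let $\mu^N_t$ be the empirical measure of \eqref{eq:particles} with independent initial opinions drawn from, say, a density in $L^2$. If $\kappa R^d\le\Lambda_0$, then
\[
 \lim_{N\to\infty}\ \sup_{t\ge0}\ \E\,W_1(\mu^N_t,\mu_t)=0\qquad\Longleftrightarrow\qquad\kappa<\lambda ,
\]
and in that case the supremum is at most $CN^{-c}$. For small confidence radii, the condition $\kappa R^d\le\Lambda_0$ covers a range of $\kappa$ extending far beyond $\lambda$.

Uniform-in-time propagation of chaos is usually derived from idiosyncratic noise, see e.g.\ \cite{DGPS}, or for dynamics which synchronize, see e.g.\ \cite{CLP}. Neither mechanism is present for $\kappa<\lambda$, where nearby opinions separate exponentially fast. To our knowledge, Theorem~\ref{thm:chaos} is the first such result which rests only on mixing by a smooth common noise. The phase transition of the HK model under idiosyncratic noise is studied in \cite{GPY,WLEC,CGPS}. The work closest to ours is that of Gess, Gvalani and Martini \cite{GGM}, who show that transport noise can make the uniform state ergodic for McKean--Vlasov equations with diffusion. We share their scheme of combining local stability with reachability. Their local stability comes from enhanced dissipation, which is not available here. That a transverse Lyapunov exponent, here $\lambda-\kappa$, governs the linear stability of a synchronized state is well known, see \cite{PGRP}. Synchronization by common noise in transformer models is studied in \cite{Aga,Tra}.

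The main difficulty is the nonlinear stability of the uniform distribution. It has to hold for atomic measures and for a drift which is not Lipschitz continuous. For passive scalars, negative Sobolev norms decay in mean square \cite{CDG,BFP}, and Agresti, Cooperman and Flynn \cite{ACF} show that this property is stable under perturbations and consider weakly active scalars. We prove an estimate of this kind directly for the HK flow, using only moments of difference quotients. These moments come from occupation times near the discontinuity of $k$, in the spirit of \cite{LG}. We also use the classical Lyapunov functions for two-point motions \cite{BS,DKK}, and the approximation of permutations of cubes by incompressible flows \cite{BG}.

\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:model} sets up the model. Well-posedness is proved in Section~\ref{sec:wp} and the stability of the uniform distribution in Section~\ref{sec:stab}. Section~\ref{sec:reach} identifies states which can be reached with positive probability. The long-time behaviour is the subject of Section~\ref{sec:long}, and propagation of chaos that of Section~\ref{sec:chaos}.

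\section{Hegselmann--Krause model}\label{sec:model}

\subsection{The force and the environmental noise}

Let $d\ge2$ and $\T=\R^d/\Z^d$. We write $|z|$ for the distance from $z\in\T$ to $0$, and identify a point with $|z|<1/2$ with its shortest representative. Balls $B_r(x)$ are closed. Fix $\kappa>0$, $0<R\le1/4$ and a probability measure $\vartheta$ on $[R/2,R]$, and put
\[
 k(z)=\int z\one_{\{|z|\le r\}}\,\vartheta(\mathrm{d}r).
\]
The choice $\vartheta=\delta_R$ gives the HK force. We call $\vartheta$ \emph{smooth} if it has a density in $C_c^\infty((R/2,R))$; then $k$ is smooth. With $I^r_\delta(z):=\one_{\{||z|-r|\le\delta\}}$ we have
\begin{equation}\label{eq:osc}
 |k(z)-k(z')|\le|z-z'|\one_{\{|z|\le R\}}+R\int I^r_{|z-z'|}(z)\,\vartheta(\mathrm{d}r).
\end{equation}
The periodic extension of $k$ satisfies, with the Euclidean norm,
\begin{equation}\label{eq:onesided}
 (k(z)-k(z'))\cdot(z-z')\le|z-z'|^2,\qquad z,z'\in\R^d .
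\end{equation}
Indeed, for $\vartheta=\delta_r$ the vector $k(z)-z$ is a supergradient of the concave function $\frac12\min\{\dist(z,\Z^d)^2,r^2\}-\frac12|z|^2$.

Let $w_\xi=w_{-\xi}$, $\xi\in\Z^d\setminus\{0\}$, be real weights. For each pair $\pm\xi$ and each vector $e$ of an orthonormal basis of $\xi^\perp$, take the two fields $w_\xi e\cos(2\pi\xi\cdot x)$ and $w_\xi e\sin(2\pi\xi\cdot x)$. These fields form the family $(\nu_l)$. The $W^l$ are independent Brownian motions with respect to a filtration $(\cF_t)$ satisfying the usual conditions. If $\Pi_\xi$ denotes the orthogonal projection onto $\xi^\perp$, then
\begin{equation}\label{eq:a}
 \sum_l(\nu_l(x)-\nu_l(y))^{\otimes2}=a(x-y),\qquad a(z):=\sum_{\xi\ne0}w_\xi^2(1-\cos2\pi\xi\cdot z)\Pi_\xi .
\end{equation}
The following assumption is in force throughout.

\begin{assumption}\label{ass:noise}
The weights $w_\xi$ are positive and decay faster than any power of $|\xi|$. For some $\beta>0$,
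\[
 a(z)=a_0(z)+O(|z|^4),\qquad a_0(z):=\beta\big((d+1)|z|^2\,\mathrm{Id}-2z\otimes z\big).
\]
We set $\lambda:=\beta d(d-1)/2$.
\end{assumption}

\begin{remark}
This is the local structure of an incompressible isotropic Brownian flow \cite{BH}. To obtain examples, take positive rapidly decaying weights which are invariant under permutations and sign changes of the coordinates. The assumption then reduces to the single equation $\sum_\xi w_\xi^2|\xi|^{-2}(\xi_1^4-3\xi_1^2\xi_2^2)=0$. It can be arranged by increasing the weights on the orbit of $(1,0,\dots,0)$ or on that of $(1,\dots,1)$.
\end{remark}

For $v\ne0$, the vectors $\xi$ which are not parallel to $v$ generate $\Z^d$. Hence $a(z)$ is positive definite for $z\ne0$, and it is comparable to $|z|^2\,\mathrm{Id}$ on all of $\T$. For $L:=\frac12a:D^2$ and $q\in\R$, a direct computation gives
\begin{equation}\label{eq:L}
 L|z|^q=\big(\lambda q(1+q/d)+O(|z|^2)\big)|z|^q,\qquad L\log|z|=\lambda+O(|z|^2)\qquad(z\to0).
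\end{equation}
Since $\nu_l\cdot\nabla\nu_l=0$, the It\^o and Stratonovich forms of \eqref{eq:particles} agree. The noise alone generates a flow $\Phi^0_t$ of smooth volume-preserving diffeomorphisms \cite[Chapter~4]{Kun}. For $v\ne0$ the process $\log|D\Phi^0_t(x)v|$ is a Brownian motion with drift $\lambda$, so $\lambda$ is the top Lyapunov exponent of this flow.

We treat finite and infinite populations together, in the Lagrangian form of \cite{Dor}.

\begin{definition}
A solution with initial distribution $\mu_0$ is a continuous adapted random field $\Phi_tx$, $t\ge0$, $x\in\T$, such that for every $x$
\begin{equation}\label{eq:flow}
 \mathrm{d}\Phi_tx=u_t(\Phi_tx)\dd t+\sum_l\nu_l(\Phi_tx)\dd W^l_t,\quad\Phi_0x=x,\qquad u_t:=-\kappa\,k*\mu_t,\quad\mu_t:=\Phi_{t\#}\mu_0 .
\end{equation}
\end{definition}

If $\mu_0=N^{-1}\sum_i\delta_{x^i}$, then $X^i_t=\Phi_tx^i$ solves \eqref{eq:particles}. If $\zeta\sim\mu_0$ is independent of the noise, then $\Phi_t\zeta$ solves the conditional McKean--Vlasov equation and $\mu_t$ is its conditional law. By It\^o's formula, $\mu_t$ solves \eqref{eq:spde} in the sense of distributions.

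\subsection{Notation and basic definitions}

The probability measures on $\T$ form a compact space under the Wasserstein distance $W_1$. We write $\Leb$ for the uniform distribution, $|F|=\Leb(F)$, and $\cD$ for the set of Dirac masses. Since $k$ is odd, $\mu_t\equiv\Leb$ is a solution and $\cD$ is invariant. \emph{Consensus} means that $\dist(\mu_t,\cD)\to0$ as $t\to\infty$. We put
\[
 q_\mu(\rho):=(\mu\otimes\mu)(|x-y|\le\rho).
\]
A measure $\mu$ has \emph{finite energy} if $\iint|x-y|^{-p}\mu(\mathrm{d}x)\mu(\mathrm{d}y)<\infty$ for some $p>0$. Every density in $L^2$ has this property. For each $p>0$ we fix a smooth positive function $\psi_p$ on $\T\setminus\{0\}$ which is a non-increasing function of $|z|$, equals $|z|^{-p}$ near $0$, and is constant for $|z|\ge1/4$.

The norm of $L^n(\Omega)$ is $\|\cdot\|_n$, and $\E[X;A]=\E[X\one_A]$. We write $\P_\mu$ when the initial distribution $\mu$ needs to be shown. The constant $C_0$ and the constants implicit in $\lesssim$ depend only on $d$, the noise and the exponents involved. The positive constants $c,C$ may also depend on $\kappa$, $R$ and $\vartheta$. They do not depend on $N$ or $\mu_0$ unless we say so.

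\section{Well-posedness of the mean-field equation}\label{sec:wp}

For two points $x,y$, the difference $Z_t=\Phi_tx-\Phi_ty$ is an It\^o process with covariance $a(Z_t)$ and with drift bounded by $2\kappa R$. We first estimate the time which it spends near a sphere. Let $\ell_0:=R/(4+4\kappa)$.

\begin{lemma}\label{lem:occ}
Let $r\in[R/2,R]$, $0<\delta\le\ell\le\ell_0$, and let $S\le T$ be bounded stopping times. Then
\[
 \E\Big[\int_S^TI^r_\delta(Z_t)\dd t\,\Big|\,\cF_S\Big]\lesssim\delta\,\E\Big[\frac{\ell}{R^2}I^r_\ell(Z_T)+\frac1\ell\int_S^TI^r_\ell(Z_t)\dd t\,\Big|\,\cF_S\Big].
\]
If $T-S\le h\le\ell_0^2$, the left-hand side is at most $C\delta\sqrt h$ for every $\delta>0$.
\end{lemma}

\begin{proof}
The first bound is trivial if $\delta\ge\ell/4$. Otherwise choose $f_0\in C^2(\R)$ with $f_0(r)=f_0'(r)=0$ and $\one_{[r-\delta,r+\delta]}\le f_0''\le\one_{[r-2\delta,r+2\delta]}$. Multiply it by a cut-off which equals one on $[r-\ell/2,r+\ell/2]$ and is supported in $[r-\ell,r+\ell]$. The resulting function $f$ satisfies
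\[
 0\le f\lesssim\delta\ell,\qquad|f'|\lesssim\delta,\qquad f''\ge\one_{[r-\delta,r+\delta]}-C_0\delta/\ell .
\]
On the support of $f$, the quadratic variation of $|Z|$ has a density comparable to $R^2$, and the drift of $|Z|$ is $\lesssim(1+\kappa)R\lesssim R^2/\ell$. It\^o's formula for $f(|Z|)$ gives the first bound. For the second, take $\ell=\sqrt h$ if $\delta\le\sqrt h$, and use the trivial bound $h$ otherwise.
\end{proof}

The next lemma allows the width $\delta$ to be random.

\begin{lemma}\label{lem:width}
Let $T$ be a bounded stopping time. Let $A^\delta_t\ge0$, $\delta\ge0$, be a jointly measurable family of progressive processes, non-decreasing in $\delta$. Suppose that $\E[\int_S^TA^\delta_t\dd t\,|\,\cF_S]\le b\delta$ for all $\delta>0$ and all stopping times $S\le T$. Then every continuous adapted process $\Delta\ge0$ satisfies
\[
 \Big\|\int_0^TA^{\Delta_t}_t\dd t\Big\|_n\le4nb\,\big\|\sup_{t\le T}\Delta_t\big\|_n,\qquad n\ge1 .
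\]
\end{lemma}

\begin{proof}
Let $S_j=\inf\{t:\Delta_t\ge2^{j-1}\}$ for $j\in\Z$. Since $\int_0^TA^0_t\dd t=0$,
\[
 \int_S^TA_t^{\Delta_t}\dd t\le\sum_j\one_{\{S_j\le T\}}\int_{S\vee S_j}^TA_t^{2^j}\dd t .
\]
The conditional expectation given $\cF_S$ is at most $b\sum_j2^j\P(S_j\le T|\cF_S)\le4b\,\E[\sup_{t\le T}\Delta_t|\cF_S]$. We conclude by the Garsia--Neveu lemma \cite[VI.99]{DM}: if a continuous adapted increasing process $J$ with $J_0=0$ satisfies $\E[J_\infty-J_S|\cF_S]\le\E[Y|\cF_S]$ for all stopping times $S$, then $\|J_\infty\|_n\le n\|Y\|_n$.
\end{proof}

\begin{theorem}\label{thm:wp}
For every probability measure $\mu_0$, equation \eqref{eq:flow} has a unique solution, and the system \eqref{eq:particles} has a unique strong solution. Two solutions $\Phi,\Phi'$ satisfy, for $n\ge1$,
\begin{align}
 \big\|\sup_{s\le t}|\Phi_sx-\Phi'_sx'|\big\|_n&\le C_ne^{C_nt}\big(|x-x'|+W_1(\mu_0,\mu_0')\big),\label{eq:stabflow}\\
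 \E\sup_{s\le t}W_1(\mu_s,\mu_s')&\le Ce^{Ct}W_1(\mu_0,\mu_0').\label{eq:stab}
\end{align}
The processes $(\mu_t)$ and $(X^1_t,\dots,X^N_t)$ are Feller processes. If smooth measures $\vartheta$ approach the given one in the distance $W_\infty$, the corresponding processes $(\mu_t)$ converge locally uniformly in time, in probability.
\end{theorem}

\begin{proof}
We allow $\Phi'$ to belong to another measure $\vartheta'$ on $[R/2,R]$, with force $k'$ and $W_\infty(\vartheta,\vartheta')\le\tau$. As in \eqref{eq:osc},
\begin{equation}\label{eq:osc2}
 |k(z)-k'(z')|\le|z-z'|+R\int I^r_{|z-z'|+\tau}(z)\,\vartheta(\mathrm{d}r).
\end{equation}
Lift all trajectories to $\R^d$, choosing closest initial representatives, and let $\Delta_t(x,x')=|\Phi_tx-\Phi'_tx'|$. Let $\pi$ be an optimal coupling of $\mu_0$ and $\mu_0'$. On an interval $[s,s+h]$ with $h\le\ell_0^2$, put $M(x,x')=\|\sup_{[s,s+h]}\Delta(x,x')\|_n$. This function is bounded, since the coefficients are.

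We use \eqref{eq:osc2} with $z=\Phi_tx-\Phi_ty$ and $z'=\Phi'_tx'-\Phi'_ty'$, and apply Lemmas~\ref{lem:occ} and~\ref{lem:width} with the width $\Delta(x,x')+\Delta(y,y')+\tau$. Together with the inequalities of Minkowski and Burkholder--Davis--Gundy this gives
\[
 M(x,x')\le\|\Delta_s(x,x')\|_n+C_n\sqrt h\Big(M(x,x')+\int M\dd\pi+\tau\Big).
\]
Fix $h$ with $C_n\sqrt h\le1/4$. We integrate against $\pi$, absorb, insert the result back, and iterate over consecutive intervals. This yields \eqref{eq:stabflow} and \eqref{eq:stab}, with $W_1(\mu_0,\mu_0')+\tau$ in place of $W_1(\mu_0,\mu_0')$. Uniqueness follows. The computation also applies to \eqref{eq:particles}, with $\pi$ pairing agents of equal index.

For smooth $\vartheta$, existence is classical \cite{Dor,CF}, and $\Phi$ is a flow of smooth diffeomorphisms. By the estimate just proved, the solutions for smooth approximations of a general $\vartheta$ form a Cauchy sequence. The drifts converge by \eqref{eq:osc2} and the same two lemmas, applied to the approximating trajectories. The limit has a continuous version by Kolmogorov's criterion. By uniqueness, the evolution after time $s$ is that of the solution started from $\mu_s$. This gives the Markov property, and the estimates give the Feller property.
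\end{proof}

In view of the last step, all estimates below may be used from any time $s$ onwards, conditionally on $\cF_s$. We will also use the factorization
\begin{equation}\label{eq:factor}
 \Phi_t=\Phi^0_t\circ\Xi_t,\qquad\Xi_tx=x+\int_0^t\big(D\Phi^0_s(\Xi_sx)\big)^{-1}u_s(\Phi_sx)\dd s ,
\end{equation}
which follows from the It\^o--Wentzell formula.

\begin{lemma}\label{lem:pair}
Let $x\ne y$, $Z_t=\Phi_tx-\Phi_ty$ and $p>0$. Let $T$ be a stopping time such that $\kappa\mu_t(B_R(\Phi_tx)\cup B_R(\Phi_ty))\le b$ for $t<T$. The choice $b=\kappa$, $T=\infty$ is always allowed. Then $Z$ does not vanish, and $\E\sup_{t\le T\wedge1}|Z_t|^{-p}\le C|x-y|^{-p}$. If $b<\lambda(1-p/d)$, then
\[
 \E[\psi_p(Z_t);t<T]\le e^{-ct}\psi_p(x-y)+C,\qquad t\ge0 .
\]
Here $c$ and $C$ depend only on $d$, the noise, $p$ and $b$.
\end{lemma}

\begin{proof}
By \eqref{eq:onesided}, the drift of $Z$ has radial component at least $-b|Z|$ before time $T$. By \eqref{eq:L}, for every $\epsilon>0$ the drift of $\psi_p(Z)$ is therefore at most
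\[
 \big(pb-p\lambda(1-p/d)+\epsilon\big)\psi_p(Z)+C_\epsilon .
\]
The quadratic variation of $\psi_p(Z)$ has density $\lesssim\psi_p(Z)^2$. The claims follow by localization, Gronwall's lemma and the Burkholder--Davis--Gundy inequality, for which we use the moment bound with exponent $2p$.
\end{proof}

\section{Stability of the uniform distribution}\label{sec:stab}

We put
\[
 \Lambda:=\kappa R^d,\qquad U:=\{\mu:W_1(\mu,\Leb)<\ell_0^2R^{d-1}\},\qquad\sigma:=\inf\{t\ge0:\mu_t\notin U\}.
\]
Testing against functions with Lipschitz constant $1/\ell_0$, we find that for $\mu\in\overline U$, $x\in\T$, $r\in[R/2,R]$ and $\delta\in[\ell_0,R]$,
\begin{equation}\label{eq:U}
 \mu(B_R(x))\lesssim R^d,\qquad\int I^r_\delta(x-y)\,\mu(\mathrm{d}y)\lesssim R^{d-1}\delta .
\end{equation}
The following proposition is the central estimate of the paper. It holds on both sides of the threshold and for arbitrary initial measures.

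\begin{proposition}\label{prop:local}
There is $\Lambda_0>0$, depending only on $d$ and the noise, with the following property. If $\Lambda\le\Lambda_0$, there are $c_0\in(0,1)$ and $C$ such that, for every $\mu_0$ and every integer $n\ge0$,
\[
 \E[W_1(\mu_n,\Leb);\sigma>n]+\P(n<\sigma\le n+1)\le C\chi_n(\mu_0),
\]
where $\chi_n(\mu):=\big(e^{-c_0n}+q_\mu(e^{-c_0n})\big)^{c_0}$.
\end{proposition}

We need four lemmas. In their proofs $\Lambda_0\le1$ is decreased finitely many times. Let $p_0:=d-3/2$. The first lemma provides a norm which the noise alone contracts. It uses the evolution of the energy spectrum in the Kraichnan model, cf.\ \cite{GGMa}.

\begin{lemma}\label{lem:weight}
There are $\gamma>0$ and an even positive function $g$ on $\Z^d\setminus\{0\}$, equal to $|\xi|^{-3/2}$ outside a finite set, such that $G(z):=\sum_{\xi\ne0}g(\xi)e^{2\pi i\xi\cdot z}$ has the following properties. It satisfies $|D^jG(z)|\lesssim|z|^{-p_0-j}$ for $j\le3$, and the integrable function $LG+2\gamma G$ has non-positive Fourier coefficients at all $\xi\ne0$.
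\end{lemma}

\begin{proof}
For any such $g$, the function $G$ is a periodic Riesz kernel plus a trigonometric polynomial. This gives the bounds on $D^jG$. We have $\dv a=0$ and $|a\nabla G|\lesssim|z|^{1-p_0}$, so we may integrate by parts across the origin. By \eqref{eq:a}, the Fourier coefficient of $LG$ at $\xi\neq0$ is
\[
 \mathcal Ag(\xi):=2\pi^2\sum_{\eta\ne0,-\xi}w_\eta^2|\Pi_\eta\xi|^2\big(g(\xi+\eta)-g(\xi)\big).
\]
Comparing the quadratic terms in Assumption~\ref{ass:noise} and \eqref{eq:a}, and using $z\cdot a_0(\xi)z=\xi\cdot a_0(z)\xi$, we obtain $2\pi^2\sum_\eta w_\eta^2|\Pi_\eta\xi|^2\eta\otimes\eta=a_0(\xi)$. Let $g_0(\xi)=|\xi|^{-3/2}$. In the Taylor expansion of $\mathcal Ag_0$ the first-order terms cancel, and the terms with $|\eta|>|\xi|/2$ are negligible. Hence, as $\xi\to\infty$,
\[
 \mathcal Ag_0=\tfrac12a_0:D^2g_0+o(g_0)=\Big(-\tfrac32\lambda\big(1-\tfrac3{2d}\big)+o(1)\Big)g_0 .
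\]
Choose $g_*,c>0$ such that $\mathcal Ag_0\le-cg_0$ wherever $g_0<g_*$, and let $g=\min\{g_0,g_*\}$. Where $g_0<g_*$ we have $\mathcal Ag\le\mathcal Ag_0\le-cg$. At the finitely many other points $g$ is maximal, and $\mathcal Ag<0$ because all weights are positive. Thus $\mathcal Ag\le-2\gamma g$ for some $\gamma>0$.
\end{proof}

For $f$ of mean zero we write
\[
 \|f\|_G^2:=\sum_{\xi\ne0}g(\xi)|\hat f(\xi)|^2=\iint G(x-y)f(x)f(y)\dd x\dd y .
\]
This norm is equivalent to that of $H^{-3/4}$. For a function $K(x,y)$ and $h,h'\in\R^d$, put
\[
 \delta_{h,h'}K(x,y):=K(x+h,y+h')-K(x+h,y)-K(x,y+h')+K(x,y).
\]
We denote by $m$ the smallest of the four distances between the two arguments of $K$ in this expression.

\begin{lemma}\label{lem:schur}
Let $|K(x,y)|\le|x-y|^{-p_0}$ and $|\delta_{h,h'}K|\le m^{-p_0}\min\{1,|h|/m\}\min\{1,|h'|/m\}$. Then $|\iint K(x,y)f(x)f(y)\dd x\dd y|\lesssim\|f\|_G^2$ for all smooth $f$ of mean zero.
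\end{lemma}

\begin{proof}
The bound on $\delta_{h,h'}K$ is decreasing in $m$. Since $d-p_0=3/2$, its integral in $x$, or in $y$, is $\lesssim\min\{|h||h'|^{1/2},|h|^{1/2}|h'|\}$. Write $f=\sum_{j\ge0}f_j$, where $f_j$ contains the frequencies $2^{j-1}<|\xi|\le2^j$. Let $\theta$ be a Schwartz function with $\hat\theta(0)=0$ and $\hat\theta=1$ on $\{1/2\le|\xi|\le1\}$, and let $\theta_j=2^{jd}\theta(2^j\cdot)$. Then $f_j=\theta_j*f_j$ and $\int\theta_j=0$, so
\[
 \iint Kf_j\otimes f_{j'}=\iint\theta_j(h)\theta_{j'}(h')\Big(\iint\delta_{h,h'}K\,f_j\otimes f_{j'}\Big)\dd h\dd h' .
\]
By Schur's test this is $\lesssim2^{-|j-j'|/4}\,2^{-3j/4}\|f_j\|_{L^2}\,2^{-3j'/4}\|f_{j'}\|_{L^2}$. We sum over $j$ and $j'$.
\end{proof}

The drift need not be Lipschitz continuous, but along trajectories it behaves as if its Lipschitz constant were of order $\Lambda$.

\begin{lemma}\label{lem:drift}
Let $\Lambda\le\Lambda_0$, $\mu_0\in U$, $T=\sigma\wedge1$, $x\neq y$, $Z_t=\Phi_tx-\Phi_ty$ and $q>0$. Then
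\begin{gather*}
 \big\|\sup_{t\le T}|Z_t|\big\|_4\lesssim|x-y|,\qquad\big\|\sup_{t\le T}|Z_t|^{-q}\big\|_4\lesssim|x-y|^{-q},\\
 \Big\|\int_0^T|u_t(\Phi_tx)-u_t(\Phi_ty)|\dd t\Big\|_4\lesssim\Lambda|x-y| .
\end{gather*}
Moreover, $\E[\psi_{d-1}(Z_t);t<\sigma]\le e^{-ct}\psi_{d-1}(x-y)+C_0$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:U}, Lemma~\ref{lem:pair} applies up to time $\sigma$ with $b=\lambda/(2d)$ once $\Lambda_0$ is small. This gives the negative moments and the last claim. Put
\[
 A^\delta_t:=\kappa R\iint I^r_{\delta\wedge R}(\Phi_tx-\Phi_tv)\,\mu_0(\mathrm{d}v)\vartheta(\mathrm{d}r).
\]
For $t\le T$ we have
\[
 |u_t(\Phi_tx)-u_t(\Phi_ty)|\le C_0\Lambda|Z_t|+A_t^{|Z_t|}.
\]
This follows from \eqref{eq:osc} and \eqref{eq:U} if $|Z_t|\le R$, and from $|u_t|\lesssim\Lambda R$ otherwise. The family $A^\delta$ satisfies the hypothesis of Lemma~\ref{lem:width} with $b\lesssim\Lambda$. For $\delta\ge\ell_0$ this is immediate from \eqref{eq:U}. For $\delta<\ell_0$, apply Lemma~\ref{lem:occ} with $\ell=\ell_0$ to each $v$, integrate in $v$, and use \eqref{eq:U}.

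Let $M(t)=\|\sup_{s\le t\wedge T}|Z_s|\|_4$, with $Z$ lifted to $\R^d$. By Lemma~\ref{lem:width}, the integral of the modulus of the drift up to $t\wedge T$ has $L^4$-norm $\lesssim\Lambda M(t)$. Hence
\[
 M(t)\le|x-y|+C_0\Lambda M(t)+C_0\Big(\int_0^tM(s)^2\dd s\Big)^{1/2}.
\]
For small $\Lambda_0$ we absorb the second term and apply Gronwall's lemma.
\end{proof}

We will use an elementary bound on differences. Let $\eps\in[0,1]$, $q>0$, and suppose that $|D^j\Gamma(z)|\lesssim(|z|+\eps)^{-q-j}$ for $j\le2$. If all arguments of $\Gamma$ below have norm at least $m$, then
\begin{equation}\label{eq:diff}
\begin{aligned}
 |\Gamma(x'-y)-\Gamma(x-y)|&\lesssim|x-x'|(m+\eps)^{-q-1},\\
 |\Gamma(x'-y')-\Gamma(x'-y)-\Gamma(x-y')+\Gamma(x-y)|&\lesssim|x-x'||y-y'|(m+\eps)^{-q-2}.
\end{aligned}
\end{equation}
For $m\le\eps$ this is the mean value theorem. For $m>\eps$, first cut $\Gamma$ off inside the ball of radius $m\wedge\frac14$.

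\begin{lemma}\label{lem:mix}
Let $\Lambda\le\Lambda_0$, $\mu_0\in U$ and let $\vartheta$ be smooth. For $t\le1$ and every smooth deterministic $f$ of mean zero,
\[
 \E\big[\|\Phi_{t\#}f\|_G^2;t<\sigma\big]\le(1+C_0\Lambda)e^{-2\gamma t}\|f\|_G^2 .
\]
\end{lemma}

\begin{proof}
Let $T=t\wedge\sigma$. Apply It\^o's formula to $e^{2\gamma s}G(\Phi_sx-\Phi_sy)$ on $[0,T]$, take expectations, and integrate against $f(x)f(y)$. These steps are justified by Lemma~\ref{lem:drift} and $p_0<d$. The function $\Phi_{s\#}f$ is smooth with mean zero, so the term containing $LG+2\gamma G$ is non-positive by Lemma~\ref{lem:weight}. We obtain
\[
 \E\big[e^{2\gamma T}\|\Phi_{T\#}f\|_G^2\big]\le\|f\|_G^2+\iint K\,f\otimes f,
\]
where
\[
 K(x,y):=\E\int_0^Te^{2\gamma s}F_s(x,y)\cdot(V_s(x)-V_s(y))\dd s,
\]
$F_s(x,y):=\nabla G(\Phi_sx-\Phi_sy)$ and $V_s(x):=u_s(\Phi_sx)$. It remains to show that $K/(C_0\Lambda)$ satisfies the hypotheses of Lemma~\ref{lem:schur}. In each case we bound the factors containing $F$ by their suprema in time, and use \eqref{eq:diff}, H\"older's inequality and Lemma~\ref{lem:drift}. Write $x'=x+h$ and $y'=y+h'$.

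First, $|K(x,y)|\lesssim\Lambda|x-y|^{-p_0}$. This settles the case $|h|,|h'|>m$.

Let $|h|\le m<|h'|$ and $\bar y\in\{y,y'\}$. The distances $|x-\bar y|$ and $|x'-\bar y|$ are comparable and at least $m$. The integrand of $K(x',\bar y)-K(x,\bar y)$ is $e^{2\gamma s}$ times
\[
 (F(x',\bar y)-F(x,\bar y))\cdot(V(x)-V(\bar y))+F(x',\bar y)\cdot(V(x')-V(x)).
\]
Hence $|K(x',\bar y)-K(x,\bar y)|\lesssim\Lambda|h|m^{-p_0-1}$. The case $|h'|\le m<|h|$ is symmetric.

Finally, let $|h|,|h'|\le m$, so that all four distances lie in $[m,3m]$. The integrand of $\delta_{h,h'}K$ is $e^{2\gamma s}$ times
\begin{multline*}
 \delta_{h,h'}F(x,y)\cdot(V(x)-V(y))+(F(x',y')-F(x',y))\cdot(V(x')-V(x))\\
 -(F(x',y')-F(x,y'))\cdot(V(y')-V(y)).
\end{multline*}
Each of the three terms contributes $\lesssim\Lambda|h||h'|m^{-p_0-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Fix $\eps\in(0,1/2)$ and a standard even mollifier $\phi_\eps$ supported in $B_\eps(0)$. Write $f^\eps=f*\phi_\eps$ and
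\[
 D(\mu):=\|(\mu-\Leb)^\eps\|_G,\qquad\mathcal E(\mu):=\iint(|x-y|+\eps)^{1-d}\mu(\mathrm{d}x)\mu(\mathrm{d}y).
\]

\emph{Step 1.} We claim that there are $\varrho<1$ and $C$, independent of $\eps$, such that
\begin{equation}\label{eq:onestep}
 \E[D(\mu_1)^2;\sigma>1]\le\varrho D(\mu_0)^2+C\eps^{1/2}\mathcal E(\mu_0),\qquad\mu_0\in U .
\end{equation}
The constants below are uniform in $\vartheta$. The function $D$ is continuous, and $\{\sigma>1\}$ is an open condition on the path. By Theorem~\ref{thm:wp} and Fatou's lemma we may therefore assume that $\vartheta$ is smooth.

Let $\Phi_{s,t}=\Phi_t\circ\Phi_s^{-1}$. Then
\begin{equation}\label{eq:duhamel}
 \mu_t-\Leb=\Phi_{t\#}(\mu_0-\Leb)^\eps+\Phi_{t\#}(\mu_0-\mu_0^\eps)-\int_0^t\Phi_{s,t\#}(\dv u_s)\dd s .
\end{equation}
Indeed, the last term equals $\Phi_{t\#}\Leb-\Leb$. To see this, apply Duhamel's formula to the continuity equation of the random ordinary differential equation in \eqref{eq:factor}, and use that $\Phi^0$ preserves volume. We mollify \eqref{eq:duhamel}, which does not increase $\|\cdot\|_G$, and estimate the three terms in mean square on $\{t<\sigma\}$, for $t\le1$.

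The first term is covered by Lemma~\ref{lem:mix}.

For the second, let $\Gamma=G*\phi_\eps*\phi_\eps$, so that $|D^j\Gamma(z)|\lesssim(|z|+\eps)^{-p_0-j}$. The squared norm of the mollified term is the integral of $\delta_{h,h'}[\Gamma(\Phi_tx-\Phi_ty)]$ against $\phi_\eps(h)\phi_\eps(h')\dd h\dd h'\,\mu_0(\mathrm{d}x)\mu_0(\mathrm{d}y)$. Here $m+\eps\gtrsim|x-y|+\eps$. By \eqref{eq:diff} and Lemma~\ref{lem:drift}, the expectation is
\[
 \lesssim\iint\eps^2(|x-y|+\eps)^{-p_0-2}\mu_0(\mathrm{d}x)\mu_0(\mathrm{d}y)\le\eps^{1/2}\mathcal E(\mu_0).
\]

For the third, note that $\dv u_s=-\kappa(\dv k)*(\mu_s-\Leb)$. The divergence of $z\one_{\{|z|\le r\}}$ is $d\one_{B_r}$ minus $r$ times the surface measure of $\partial B_r$. Hence the Fourier coefficients of $\dv k$ are $\lesssim R^d$, and they are also bounded by $C|\xi|^{-(d-1)/2}$. Since
\[
 \sum_{\xi\ne0}|\xi|^{-3/2-(d-1)}\min\{1,\eps^2|\xi|^2\}\lesssim\eps^{1/2},
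\]
we get $\|\dv u_s\|_G\le C_0\Lambda D(\mu_s)+C\eps^{1/4}$. We apply Lemma~\ref{lem:mix} from time $s$, conditionally on $\cF_s$.

Put $y(t)=\E[D(\mu_t)^2;t<\sigma]^{1/2}$. As $\mathcal E\gtrsim1$, Minkowski's inequality gives
\[
 y(t)\le(1+C_0\Lambda)e^{-\gamma t}y(0)+C\eps^{1/4}\mathcal E(\mu_0)^{1/2}+C_0\Lambda\int_0^ty(s)\dd s .
\]
By Gronwall's lemma, $y(1)\le(e^{-\gamma}+C_0\Lambda)y(0)+C\eps^{1/4}\mathcal E(\mu_0)^{1/2}$. For small $\Lambda_0$ this implies \eqref{eq:onestep}.

\emph{Step 2.} Let $r\in(0,1]$. We split the pairs $(x,y)$ according to whether $|x-y|\le r$ at time $0$. The last claim of Lemma~\ref{lem:drift} gives
\[
 \E[\mathcal E(\mu_j);\sigma>j]\le\eps^{-d}q_{\mu_0}(r)+Ce^{-cj}r^{-d}+C .
\]
We also have $D(\mu_0)^2\le C\eps^{-d}$. Moreover $W_1(\mu,\Leb)\le\eps+CD(\mu)$, because $\|\cdot\|_G$ dominates the $H^{-1}$-norm. Iterating \eqref{eq:onestep}, we find
\[
 \E[W_1(\mu_n,\Leb)^2;\sigma>n]\le C\eps^{1/2}+C\eps^{-d}\big(q_{\mu_0}(r)+e^{-cn}r^{-d}\big).
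\]
Take $r=e^{-cn/(2d)}$ and $\eps=\frac14(q_{\mu_0}(r)+e^{-cn/2})^{1/(d+1)}$. This proves the bound on the expectation. Finally, \eqref{eq:stab} with $\mu_0'=\Leb$ gives $\P_\mu(\sigma\le1)\le CW_1(\mu,\Leb)$, and the Markov property at time $n$ gives the bound on the probability.
\end{proof}

For $p>0$ let $c_p:=c_0^2\min\{p,1\}$. We will often meet measures which satisfy
\begin{equation}\label{eq:class}
 q_\mu(\rho)\le e^{-n}+M\rho^p\qquad\text{for all }\rho>0 .
\end{equation}
For such a measure,
\begin{equation}\label{eq:chi}
 \chi_j(\mu)\le(2+M)e^{-c_pj},\qquad0\le j\le n .
\end{equation}
In the next proposition it is essential that the neighbourhood does not depend on $M$. The reason is that steering a measure closer to $\Leb$ may increase $M$.

\begin{proposition}\label{prop:survive}
Let $\Lambda\le\Lambda_0$ and $p>0$. There is an open neighbourhood $U_p$ of $\Leb$ with the following property. For every $M$ there is $\pi_M>0$ such that $\P_\mu(\sigma>n)\ge\pi_M$ for all integers $n\geq0$ and all $\mu\in U_p$ which satisfy \eqref{eq:class}.
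\end{proposition}

\begin{proof}
We construct $U_p$ such that
\begin{equation}\label{eq:slow}
 \P_\mu(\sigma>j)\ge\tfrac12e^{-c_pj/2}\qquad\text{for all }j\ge0,\ \mu\in U_p .
\end{equation}
This suffices. By Proposition~\ref{prop:local} and \eqref{eq:chi}, for $j\le n$,
\[
 \P_\mu(\sigma>n)\ge\tfrac12e^{-c_pj/2}-C(2+M)e^{-c_pj}.
\]
The right-hand side is positive for some $j=j(M)$. For $n<j(M)$ we use \eqref{eq:slow} directly.

Let $M_0=\max\{4C_0,1+\int\psi_{d-1}\}$, with $C_0$ from the last claim of Lemma~\ref{lem:drift}. Given $\alpha>0$, choose $r>0$ with $q_\Leb(r)<\alpha$, and put
\[
 H_t:=\iint_{|x-y|>r}\psi_{d-1}(\Phi_tx-\Phi_ty)\,\mu_0(\mathrm{d}x)\mu_0(\mathrm{d}y).
\]
Call a time $t$ \emph{good} if $H_t\le M_0$ and $W_1(\mu_t,\Leb)\le\delta$. Given $\alpha$ and $\delta>0$, for all $\mu_0$ in some open neighbourhood of $\Leb$ we have $q_{\mu_0}(r)<\alpha$, and the time $0$ is good.

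At a good time, $q_{\mu_t}(\rho)\le\alpha+C\rho^{d-1}$, and so $\chi_j(\mu_t)\le C(e^{-cj}+\alpha^{c_0})$ for all $j$. Let $n_0\le T$ be integers. Starting at a good time $t$, consider the conditional probability that the process leaves $U$ during $[t,t+T]$ or that $t+T$ is not good. By \eqref{eq:stab}, Proposition~\ref{prop:local} and Lemma~\ref{lem:drift}, it is at most
\[
 Ce^{Cn_0}\delta+C\big(e^{-cn_0}+T\alpha^{c_0}\big)+C\delta^{-1}\big(e^{-cT}+\alpha^{c_0}\big)+e^{-cT}+\tfrac14 .
\]
The first two terms bound the probability of an exit before and after time $t+n_0$. The remaining terms bound the failure of the two conditions at time $t+T$. The constants do not depend on $n_0,\delta,T,\alpha$. We choose these four parameters in this order so that the sum is at most $1/2$ and $T\ge2c_p^{-1}\log2$. Then $\P(\sigma>iT)\ge2^{-i}$ for all $i$, which gives \eqref{eq:slow}.
\end{proof}

\section{Reachable states}\label{sec:reach}

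In this section $\kappa$ and $R$ are arbitrary. Let $\cR(\mu)$ be the closure of the union, over $t\ge0$, of the supports of the laws of $\mu_t$ under $\P_\mu$. By the Feller property, $\nu\in\cR(\mu)$ implies $\cR(\nu)\subset\cR(\mu)$.

Consider the group generated by the time-one maps of smooth divergence-free vector fields with mean zero. Let $\cO(\mu)$ be the closure of the orbit of $\mu$ under this group. Again, $\nu\in\cO(\mu)$ implies $\cO(\nu)\subset\cO(\mu)$.

\begin{lemma}\label{lem:control}
If $O$ is an open set which meets $\cO(\mu)$, then $\P_\mu(\mu_t\in O)>0$ for all sufficiently small $t>0$. In particular $\cO(\mu)\subset\cR(\mu)$.
\end{lemma}

\begin{proof}
By truncating Fourier series we find $\Psi$ with $\Psi_\#\mu\in O$, where $\Psi$ is the time-one map of a field $v(s,x)$ which is piecewise constant in $s$ and is a finite linear combination of the $\nu_l$. By the Cameron--Martin theorem there is an equivalent probability measure under which \eqref{eq:flow} has the additional drift $t^{-1}v(s/t,\cdot)$ for $s\in[0,t]$. Since $u$ is bounded, Gronwall's lemma gives $\E|\Phi_tx-\Psi x|\le C_v(t+\sqrt t)$ under this measure, uniformly in $x$.
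\end{proof}

\begin{lemma}\label{lem:rearrange}
Let $\nu$ be a probability measure.
\begin{enumerate}
\item[(i)] If $\nu$ has no atoms, then $\Leb\in\cO(\nu)$.
\item[(ii)] Let $F$ be compact and let $B$ be a ball of radius at most $R$ with $|B|=|F|$. Then $\cO(\nu)$ contains a measure $\nu'$ which satisfies $\nu'(B)\ge\nu(F)$ and has a constant density outside $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $\T$ into $n^d$ equal cubes whose faces are $\nu$-null. We first show that every permutation of the masses of the cubes is realized in $\cO(\nu)$. It suffices to exchange two adjacent cubes. Their union is the product of a rectangle in the variables $(x_1,x_2)$, say, centred at the origin, and a cube in the other variables.

Let $\mathsf n$ be the gauge function of a smooth, symmetric, convex body inside the rectangle. The Hamiltonian $\mathsf n^2$ is even and homogeneous of degree two. So all its orbits have the same period, and its flow after half a period is $-\mathrm{Id}$. Take a Hamiltonian $f(\mathsf n^2)\omega(x_3,\dots,x_d)$ for the variables $(x_1,x_2)$. Here $f$ is constant near $0$, has slope one on most of $[0,1]$ and vanishes near $[1,\infty)$, and $\omega$ is a cut-off. This gives a smooth divergence-free field supported inside the two cubes, hence of mean zero. Let the body exhaust the rectangle and remove the cut-offs. Off the faces, the half-period maps converge to the map which reflects $(x_1,x_2)$ in the two cubes and fixes all other points. The image of $\nu$ under this map lies in $\cO(\nu)$ and charges no face.

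Now permute a family of cubes with masses $m_i$ uniformly at random. For a Lipschitz test function, its integral over the family has variance $O(\max_im_i)+O(n^{-2})$. Its mean is, up to $O(1/n)$, the value obtained by spreading the mass evenly over the family. If $\nu$ has no atoms, then $\max_im_i\to0$ as $n\to\infty$, and (i) follows.

For (ii), move the cubes which meet $F$, together with the $n$ heaviest cubes, to the positions closest to the centre of $B$. Their total volume tends to $|F|$, because $d\ge2$. Each remaining cube has mass at most $1/n$. We permute these at random and pass to a subsequential limit.
\end{proof}

\begin{proposition}\label{prop:reach}
\begin{enumerate}
\item[(i)] If $\mu$ has no atoms, then $\P_\mu(\mu_1\in O)>0$ for every open neighbourhood $O$ of $\Leb$.
\item[(ii)] If $\mu\ne\Leb$, then for every open neighbourhood $O$ of $\cD$ there is an integer $n$ with $\P_\mu(\mu_n\in O)>0$.
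\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:stab}, in both cases $O$ contains a smaller neighbourhood from which the process stays in $O$ for one unit of time with probability at least $1/2$. So (i) follows from the two preceding lemmas. For (ii) it suffices to show that $\cR(\mu)$ meets $\cD$.

\emph{Step 1.} Let $\nu\in\cR(\mu)$ have a constant density $b<1$ outside a ball $B=B_r(x_0)$, where $0<r\le R/8$. We claim that there are a strictly smaller concentric ball $B'$ and a measure $\nu'\in\cR(\mu)$ such that $\nu'(B')\ge\nu(B)$ and $\nu'$ has a constant density outside $B'$.

Start the process from $\nu$. The signed measure $\nu-b\,\Leb$ is supported in $B$ and has mass $1-b$. Since $k*\Leb=0$, there is a constant vector $v$ with
\[
 u_0(x)=-\kappa(1-b)(x-x_0)+v,\qquad x\in B_{2r}(x_0).
\]
For such $x$, the discontinuities of $k(x-\cdot)$ lie on countably many spheres disjoint from $B$, so they form a $\nu$-null set. As $\mu_t\to\nu$ weakly, $u_t\to u_0$ uniformly on $B_{2r}(x_0)$ when $t\to0$. By \eqref{eq:factor}, almost surely
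\[
 \Xi_tx=x+tu_0(x)+o(t)
\]
uniformly over $\nu$-almost all $x\in B$. The map $x\mapsto x+tu_0(x)$ sends $B$ to a ball of radius $(1-\kappa(1-b)t)r$, and $\Phi^0_t$ preserves volume. Thus, for small $t$, the measure $\mu_t$ gives mass at least $\nu(B)$ to a compact set of volume less than $|B|$. Almost surely, $\mu_t\in\cR(\nu)$ for all rational $t$. The claim now follows from Lemma~\ref{lem:rearrange}(ii).

\emph{Step 2.} Since $\mu\ne\Leb$, there is a ball $B$ of radius at most $R/8$ with $\mu(B)>|B|$. By compactness and upper semicontinuity, $m_*=\max_{\nu\in\cR(\mu)}\nu(B)$ is attained. By Lemma~\ref{lem:rearrange}(ii) some maximizer has a constant density outside $B$. This density is $(1-m_*)/(1-|B|)<1$. The measure $\nu'$ from Step~1 satisfies
\[
 \nu'(B)=\nu'(B')+(1-\nu'(B'))\frac{|B|-|B'|}{1-|B'|},\qquad\nu'(B')\ge m_* .
\]
This exceeds $m_*$ unless $m_*=1$. Hence some element of $\cR(\mu)$ is supported in $B$. The smallest radius of a ball which supports an element of $\cR(\mu)$ is attained, and by Step~1 with $b=0$ it is zero.
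\end{proof}

\section{Consensus and disorder}\label{sec:long}

\subsection{The mean-field equation above the threshold}

No condition on $\kappa R^d$ is needed here.

\begin{theorem}\label{thm:dichotomy}
Let $\kappa>\lambda$. For every $\mu_0$, almost surely either $\dist(\mu_t,\cD)\to0$ or $\mu_t\to\Leb$. Consensus has positive probability if $\mu_0\ne\Leb$, and probability one if $\mu_0$ has an atom.
\end{theorem}

\begin{proof}
\emph{Step 1.} We show that for every sufficiently small $b>0$ there is an open neighbourhood $O_b$ of $\cD$ such that
\begin{equation}\label{eq:trap}
 \P_\mu\big(\dist(\mu_t,\cD)\le b\text{ for all }t\big)\ge\tfrac12,\qquad\mu\in O_b .
\end{equation}
Let $W_1(\mu_0,\delta_{x_0})<b$ and put $Z_t(x)=\Phi_tx-\Phi_tx_0$. Let $S$ be the first time at which $\int|Z_t(x)|\mu_0(\mathrm{d}x)=b$. Fix $x$ with $z:=|x-x_0|\in(0,b/2)$. Let $T_x$ be the first time at which $|Z_t(x)|=b/2$, and let $T=S\wedge T_x$. We assume $b/2\le\min\{\ell_0,R/8\}$.

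Up to time $S$, the points $v$ with $|Z_t(v)|>R/8$ have $\mu_0$-mass at most $8b/R$. All other points act linearly on $\Phi_tx$ and $\Phi_tx_0$ up to time $T$. By \eqref{eq:osc}, the drift of $Z=Z(x)$ is therefore $-\kappa Z_t+e_t$, where
\[
 |e_t|\le Cb|Z_t|+\kappa R\iint I^r_{|Z_t|}(Z_t(v))\,\mu_0(\mathrm{d}v)\vartheta(\mathrm{d}r).
\]
Moreover $\int I^r_{\ell_0}(Z_t(v))\mu_0(\mathrm{d}v)\le8b/R$ for $t\le S$. Lemma~\ref{lem:occ} with $\ell=\ell_0$, Lemma~\ref{lem:width} for the widths $\delta\wedge\ell_0$, and \eqref{eq:stabflow} now give
\[
 \Big\|\int_0^{T\wedge1}|e_t|\dd t\Big\|_2\le Cbz ,
\]
with $C$ independent of $b$.

Choose $q\in(0,1)$ with $\lambda(1+q/d)<\kappa$. By \eqref{eq:L} there is $c>0$ such that, for all small $b$, the drift of $|Z|^q$ is at most $-2c|Z|^q+|Z|^{q-1}|e|$ before time $T$. The Cauchy--Schwarz inequality and the negative moments in Lemma~\ref{lem:pair} yield
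\[
 \E\big[e^{2c(T\wedge1)}|Z_{T\wedge1}|^q\big]\le(1+Cb)z^q\le e^cz^q
\]
for small $b$. We apply this at all integer times before $T$. It gives $\E[|Z_j|^q;j<T]\le e^{-cj}z^q$, and then $\E[|Z_T|^q;T<\infty]\le Cz^q$. Hence
\[
 \P(T_x\le S,\ T_x<\infty)\le C(|x-x_0|/b)^q .
\]
This bound also holds for $x=x_0$, and for $|x-x_0|\ge b/2$ if we set $T_x=0$ there. On $\{S<\infty\}$ we have $b\le b/2+\sqrt d\,\mu_0\{x:T_x\le S\}$. Consequently $\P(S<\infty)\le Cb^{-1-q}W_1(\mu_0,\delta_{x_0})^q$, and \eqref{eq:trap} follows.

\emph{Step 2.} Let $E_b=\{\limsup_t\dist(\mu_t,\cD)\le b\}$ and $h(\mu)=\P_\mu(E_b)$. By \eqref{eq:trap}, $h(\mu)\ge\frac12\sup_n\P_\mu(\mu_n\in O_b)$. The right-hand side is lower semicontinuous, and it is positive for $\mu\ne\Leb$ by Proposition~\ref{prop:reach}. So $h$ is bounded away from zero on each compact set $\{W_1(\cdot,\Leb)\ge\delta\}$, $\delta>0$.

By L\'evy's zero-one law, $h(\mu_t)\to\one_{E_b}$ almost surely along rational times. The paths are continuous, so $E_b$ occurs almost surely on $\{\mu_t\not\to\Leb\}$. Letting $b\to0$ proves the dichotomy. For small $b$ the event $E_b$ excludes convergence to $\Leb$, and it has positive probability if $\mu_0\ne\Leb$. An atom never loses mass, so it also excludes convergence to $\Leb$.
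\end{proof}

\subsection{Finite populations}

Again no condition on $\kappa R^d$ is needed.

\begin{theorem}\label{thm:finite}
Let $N\ge2$, and let $X^i$ solve \eqref{eq:particles} with deterministic initial opinions $x^i$. Let $x^i\ne x^j$ and $Z_t=X^i_t-X^j_t$.
\begin{enumerate}
\item[(i)] If $\kappa>\lambda$, then almost surely consensus is reached and $t^{-1}\log|Z_t|\to\lambda-\kappa$.
\item[(ii)] If $\kappa\le\lambda$, then $\P(Z_t\to0)=0$. If $0<p<d(1-\kappa/\lambda)$, then $\E|Z_t|^{-p}\le C(1+e^{-ct}|Z_0|^{-p})$, with constants independent of $N$ and $R$.
\item[(iii)] If $\kappa=\lambda$, then $t^{-1}\int_0^t\E\max_{i,j}|X^i_s-X^j_s|\dd s\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Consensus follows from Theorem~\ref{thm:dichotomy}. Eventually all distances stay below $R/2$. From then on $\log|Z|$ has drift $\lambda-\kappa+O(|Z|^2)$, and its martingale part is $o(t)$.

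(ii) By \eqref{eq:onesided} and \eqref{eq:L}, the drift of $\log|Z|+|Z|$ is at least $\lambda|Z|/d-O(|Z|^2)$. It is therefore non-negative while $|Z|\le\delta$, for some $\delta>0$. Start this process at an integer time and stop it when $|Z|\geq\delta$. It is then a local submartingale which is bounded above, so it has a finite limit. Thus $Z_t\not\to0$ almost surely. The moment bound is Lemma~\ref{lem:pair}.

(iii) In this part constants may depend on $N$. Let $\bZ$ be the matrix with columns $X^i-X^1$, $2\le i\le N$, and let $|\bZ|$ be its Euclidean norm. Fix a small $\delta\le R/4$ and let $T$ be the exit time from $\{|\bZ|<\delta\}$.

\emph{Step 1.} We claim that there is $\delta'\in(0,\delta)$ such that $\E T=\infty$ whenever $|\bZ_0|\le\delta'$. We may assume $\bZ_0\ne0$. Put $F(\bZ)=\int\log|\bZ v|\,\mathsf g(\mathrm{d}v)$, where $\mathsf g$ is the standard Gaussian measure on $\R^{N-1}$. One coordinate of $\bZ v$ is Gaussian with standard deviation at least $|\bZ|/\sqrt d$. Using also $\log(1+x)\le\sqrt x$, we get
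\[
 |F(\bZ)-\log|\bZ||\le C,\qquad|F(\bZ)-F(\bZ')|\le C|\bZ-\bZ'|^{1/2}\big(|\bZ|^{-1/2}+|\bZ'|^{-1/2}\big).
\]
Before time $T$ the drift of $\bZ$ is exactly $-\kappa\bZ$. We compare $\bZ_t$ with $A_t\bZ_0$, where
\[
 \mathrm{d}A_t=-\kappa A_t\dd t+\sum_lD\nu_l(X^1_t)A_t\dd W^l_t,\qquad A_0=\mathrm{Id}.
\]
We have $\sum_l(D\nu_l(x)z)^{\otimes2}=a_0(z)$ and $\kappa=\lambda$. So $\log|A_tz|$ is a Brownian motion without drift for every $z\ne0$, and $F(A_t\bZ_0)$ is a martingale.

Let $S=T\wedge1$. Taylor's formula and Gronwall's lemma give $\|\bZ_S-A_S\bZ_0\|_2\le C|\bZ_0|^2$. The ratios $|\bZ_S|/|\bZ_0|$ and $|A_S\bZ_0|/|\bZ_0|$ have bounded moments of all positive and negative orders. Therefore
\begin{equation}\label{eq:wald}
 \E F(\bZ_S)\le F(\bZ_0)+C|\bZ_0|^{1/2},\qquad\E|F(\bZ_S)-F(\bZ_0)|\le C .
\end{equation}

The process $\sum_i|X^i-X^1|^{1/2}$ is bounded. By \eqref{eq:L}, for small $\delta$ its drift before time $T$ is at least $c|\bZ|^{1/2}$. Hence $\E\int_0^T|\bZ_s|^{1/2}\dd s\le C$. By \eqref{eq:stabflow},
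\[
 \E[|\bZ_j|^{1/2};j<T]\le C\,\E[|\bZ_s|^{1/2};s<T],\qquad s\in[j-1,j].
\]
It follows that $\sum_j\E[|\bZ_j|^{1/2};j<T]\le C$.

Suppose that $\E T<\infty$. By the second bound in \eqref{eq:wald}, $F(\bZ_{j\wedge T})$ converges in $L^1$ as $j\to\infty$. Summing the first bound over integer times gives
\[
 \log\delta-C\le\E F(\bZ_T)\le\log|\bZ_0|+C .
\]
This is impossible when $|\bZ_0|$ is small, and the claim follows.

\emph{Step 2.} Any limit point of the time-averaged laws of $(X^1,\dots,X^N)$ is an invariant probability measure. We have to show that it is carried by $\{\bZ=0\}$. If it is not, it charges $A=\{|\bZ|\ge\delta\}$ for some small $\delta$. Consider the stationary chain at integer times. By Kac's lemma its return time $T_A$ to $A$ satisfies $\E[T_A;X_0\in A]\le1$.

By Proposition~\ref{prop:reach}(ii), the chain passes from $A$ to $\{|\bZ|\le\delta'\}$ with positive probability. Decomposing according to the last visit to $A$, we see that with positive probability it does so before returning to $A$. Step~1 then gives $\E[T_A;X_0\in A]=\infty$, a contradiction.
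\end{proof}

\subsection{Convergence to the uniform distribution}

\begin{theorem}\label{thm:disorder}
Let $\kappa R^d\le\Lambda_0$.
\begin{enumerate}
\item[(i)] If $\mu_0$ has finite energy, then $\P(\mu_t\to\Leb)>0$.
\item[(ii)] If $\kappa<\lambda$, there are $c\in(0,1)$ and $C$ such that, for every $\mu_0$ and $t\ge0$,
\begin{equation}\label{eq:global}
 \E\,W_1(\mu_t,\Leb)\le C\big(e^{-ct}+q_{\mu_0}(e^{-ct})\big)^c .
\end{equation}
In particular, $\mu_t\to\Leb$ in probability if $\mu_0$ has no atoms. If $\mu_0$ has finite energy, the convergence is almost sure and exponentially fast.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $p$ be an exponent for which the energy of $\mu_0$ is finite. By Lemma~\ref{lem:pair}, the same holds almost surely for $\mu_1$. By Proposition~\ref{prop:reach}(i) there is $M$ such that, with positive probability, $\mu_1\in U_p$ and $q_{\mu_1}(\rho)\le M\rho^p$ for all $\rho$. Restart the process from such a state. Proposition~\ref{prop:survive} gives $\P(\sigma=\infty)\ge\pi_M$. By Proposition~\ref{prop:local}, \eqref{eq:chi} and \eqref{eq:stab},
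\[
 \sum_n\E\Big[\sup_{n\le t\le n+1}W_1(\mu_t,\Leb);\sigma>n\Big]<\infty .
\]
So $\mu_t\to\Leb$ almost surely on $\{\sigma=\infty\}$.

(ii) Fix $0<p<d(1-\kappa/\lambda)$. For $r>0$ let
\[
 H_s:=\iint_{|x-y|>r}\psi_p(\Phi_sx-\Phi_sy)\,\mu_0(\mathrm{d}x)\mu_0(\mathrm{d}y).
\]
By Lemma~\ref{lem:pair}, there is $c_1>0$ such that
\begin{equation}\label{eq:H}
 \E[H_{s+s'}|\cF_s]\le e^{-c_1s'}H_s+C,\qquad q_{\mu_s}(\rho)\le q_{\mu_0}(r)+CH_s\rho^p .
\end{equation}
Given $t$, take $r=e^{-c_1t/(2p)}$, and let $n$ be the integer part of $\min\{t/2,-\log q_{\mu_0}(r)\}$. It suffices to prove that $\E W_1(\mu_t,\Leb)\le Ce^{-cn}$, and we may assume that $n$ is large. We have $\E H_{t-n}\le C$. We shift time so that $t-n$ becomes $0$ and $t$ becomes $n$. Then $\E H_s\le C$ for $s\ge0$, and $\mu_s$ satisfies \eqref{eq:class} with $M=CH_s$.

By \eqref{eq:H} there are $M_1$ and $\varrho<1$ such that $\E[H_{j+1}|\cF_j]\le\varrho H_j$ on $\{H_j>M_1\}$. Consequently,
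\begin{equation}\label{eq:return}
 \P(H_j,\dots,H_{j+l}>M_1\,|\,\cF_j)\le\varrho^lH_j/M_1 .
\end{equation}
We now make a sequence of trials. Let $S_1$ be the first integer with $H_{S_1}\le M_1$. Let $\sigma_i$ be the exit time from $U$ of the process restarted at time $S_i+1$. The $i$-th trial \emph{succeeds} if $\sigma_i>n$. If it fails, let $S_{i+1}$ be the first integer $j\ge S_i+1+\lceil\sigma_i\rceil$ with $H_j\le M_1$.

\emph{Each trial succeeds with probability bounded below.} The measure $\mu_{S_i}$ lies in the compact set
\[
 \mathcal K_n:=\{\mu:(\mu\otimes\mu)(|x-y|<\rho)\le e^{-n}+CM_1\rho^p\text{ for all }\rho>0\}.
\]
These sets decrease to a compact set of non-atomic measures. The function $\mu\mapsto\P_\mu(\mu_1\in U_p)$ is lower semicontinuous. By Proposition~\ref{prop:reach}(i) it is therefore at least $2\pi'$ on $\mathcal K_n$ for all large $n$, with $\pi'>0$ independent of $n$. By \eqref{eq:H} there is $M_2$ with $\P(H_{S_i+1}>M_2|\cF_{S_i})\le\pi'$. Proposition~\ref{prop:survive} now shows that the conditional probability of success given $\cF_{S_i}$ is at least $\pi:=\pi'\pi_{CM_2}$.

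\emph{Failed trials are short.} By Proposition~\ref{prop:local}, \eqref{eq:chi} and \eqref{eq:H},
\[
 \P(\lceil\sigma_i\rceil=j\,|\,\cF_{S_i})\le Ce^{-c_pj},\qquad0\le j\le n .
\]
By \eqref{eq:return} and \eqref{eq:H}, the conditional probability that $\lceil\sigma_i\rceil=j$ and $S_{i+1}>S_i+1+j+l$ is at most $C\varrho^l$. Taking the geometric mean of the two bounds, we see that on failure $S_{i+1}-S_i$ has an exponential tail, uniformly in $n$. By H\"older's inequality there is $c_2>0$ with
\[
 \E\big[e^{c_2(S_{i+1}-S_i)};\text{the $i$-th trial fails}\,\big|\,\cF_{S_i}\big]\le1-\pi/2 .
\]
Decreasing $c_2$ if necessary, we also have $\E e^{c_2S_1}\le C$ by \eqref{eq:return}. Summing a geometric series, we find that the starting time $S_*$ of the first successful trial satisfies $\E e^{c_2S_*}\le C$.

Let $n'=\lfloor n/2\rfloor$. Outside an event of probability $Ce^{-cn}$ we have $S_*+1\le n-n'$, and then $\mu_s\in U$ for all $s\in[n-n',n]$. Proposition~\ref{prop:local}, applied from time $n-n'$, and \eqref{eq:chi} give
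\[
 \E W_1(\mu_n,\Leb)\le Ce^{-cn}+C\,\E\chi_{n'}(\mu_{n-n'})\le Ce^{-cn}.
\]
This proves \eqref{eq:global}. The almost sure statement follows from \eqref{eq:stab} and the Borel--Cantelli lemma.
\end{proof}

\section{Uniform-in-time mean-field limit}\label{sec:chaos}

Let the initial opinions $X^i_0$ be independent with law $\mu_0$, and independent of the noise. Let $\mu^N_t=N^{-1}\sum_i\delta_{X^i_t}$, and let $\mu_t$ be the solution started from $\mu_0$ and driven by the same noise. We can now prove the main theorem.

\begin{theorem}[Uniform-in-time propagation of chaos]\label{thm:chaos}
Suppose that Assumption~\ref{ass:noise} holds and that $\kappa R^d\le\Lambda_0$.
\begin{enumerate}
\item[(i)] If $\kappa<\lambda$ and $\mu_0$ has no atoms, then $\sup_{t\ge0}\E W_1(\mu^N_t,\mu_t)\to0$ as $N\to\infty$. If $\mu_0$ has finite energy, there are $c,C>0$, depending also on $\mu_0$, such that
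\[
 \sup_{t\ge0}\E\,W_1(\mu^N_t,\mu_t)\le CN^{-c}.
\]
\item[(ii)] If $\kappa\ge\lambda$ and $\mu_0$ has finite energy, then for every $N$
\[
 \limsup_{t\to\infty}\E\,W_1(\mu^N_t,\mu_t)\ge\P(\mu_t\to\Leb)\,W_1(\delta_0,\Leb)>0 .
\]
For $\mu_0=\Leb$ this holds without the condition on $\kappa R^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply the earlier results conditionally on the initial opinions.

(i) We have $\E W_1(\mu^N_0,\mu_0)\le CN^{-1/(2d)}$, see \cite[Theorem~1]{FG}. By \eqref{eq:stab},
\[
 \E W_1(\mu^N_t,\mu_t)\le Ce^{Ct}N^{-1/(2d)}.
\]
For a small $c'>0$ this is at most $CN^{-1/(4d)}$ as long as $t\le c'\log N$. For later times we apply \eqref{eq:global} to both $\mu^N_t$ and $\mu_t$. Since $\E q_{\mu^N_0}(\rho)\le N^{-1}+q_{\mu_0}(\rho)$, Jensen's inequality gives
\[
 \E W_1(\mu^N_t,\mu_t)\le C\big(N^{-cc'}+N^{-1}+q_{\mu_0}(N^{-cc'})\big)^c,\qquad t\ge c'\log N .
\]
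This tends to zero if $\mu_0$ has no atoms. It is bounded by a negative power of $N$ if $\mu_0$ has finite energy.

(ii) By the triangle inequality,
\[
 W_1(\mu^N_t,\mu_t)\ge W_1(\delta_0,\Leb)-\dist(\mu^N_t,\cD)-W_1(\mu_t,\Leb).
\]
Multiply by the indicator of $\{\mu_t\to\Leb\}$, take expectations, and average over time. The averages of $\E\dist(\mu^N_t,\cD)$ tend to zero by Theorem~\ref{thm:finite}(i) and (iii). The contribution of the last term tends to zero by dominated convergence. The event has positive probability by Theorem~\ref{thm:disorder}(i), and it is certain if $\mu_0=\Leb$.
\end{proof}

\begin{remark}
The breakdown in (ii) is slow. Let $\mu_0=\Leb$ and $\kappa R^d\le\Lambda_0$, and let $\sigma^N$ be the exit time of $\mu^N$ from $U$. By \eqref{eq:stab} and Proposition~\ref{prop:local}, for integers $n_0\le n$,
\[
 \P(\sigma^N\le n)\le Ce^{Cn_0}N^{-1/(2d)}+Ce^{-cn_0}+CnN^{-c_0}.
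\]
Taking for $n_0$ a small multiple of $\log N$, we get $\P(\sigma^N\le N^c)\le CN^{-c}$. So for $\kappa>\lambda$ the population is certain to reach consensus, but with high probability it first stays disordered for a time which is at least a power of $N$.
\end{remark}

\begin{remark}
We have not optimized the exponent $c$ or the constant $\Lambda_0$. Our results leave open the mean-field behaviour for $\kappa<\lambda$ and $\kappa R^d>\Lambda_0$. Lemma~\ref{lem:pair} still excludes consensus there for non-atomic initial measures, but we expect that the uniform distribution can become unstable, as it does under weak idiosyncratic noise \cite{GPY,CGPS}.
\end{remark}

\end{document}
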